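# A short proof of asymptotic normality for extremes under random censoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Einmahl, Fils-Villetard and Guillou (2008) showed that the usual estimators of the extreme value index, once divided by the fraction of uncensored observations in the tail, are asymptotically normal under random censoring. We give a short proof of their theorem, covering all of its estimators and cases and including the bias. The censoring is handled by two applications of Chebyshev's inequality and one Taylor expansion. The same argument gives a necessary and sufficient condition on the censoring bias.

## 1. Introduction

Let $X$ be a lifetime with distribution function (df) $F$, and let $Y$ be an independent censoring time with df $G$. The data are $n$ independent copies $(Z_i,\delta_i)$ of

$$Z=X\wedge Y,\qquad \delta=\mathbb 1_{\{X\le Y\}},$$

and the target is the extreme value index of $F$. A classical estimator computed from the upper order statistics of the $Z_i$ estimates the index of $Z$ instead. This can be corrected by dividing it by $\widehat p$, the fraction of uncensored observations among the $k$ largest.

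Beirlant *et al.* (2007) studied this correction for deterministic thresholds. Einmahl *et al.* (2008) proved the general theorem. Their proof rebuilds the sample from auxiliary uniform variables and couples the $\delta_i$ with i.i.d. indicators. It controls the resulting errors by the weak convergence of the tail quantile process and two uses of a limit theorem for triangular arrays. This coupling has been reused, for instance by Beirlant *et al.* (2019). A second proof, for the Hill estimator and heavy tails, was given by Brahimi *et al.* (2015). It weakens the conditions on $k$, and it rests on weighted approximations of empirical processes by Brownian bridges. Bladt and Rodionov (2023) treat a different family of estimators, through Kaplan–Meier integrals.

The proof given here needs no coupling and no empirical or quantile process. Given the $Z$-sample, $k\widehat p$ is a sum of independent Bernoulli variables, so the only real issue is its random conditional mean. The original proof handles this by locating each of the $k$ upper order statistics near its own quantile. We only count the observations above one fixed level. As in the original, the limit theorem for *uncensored* data, which defines two of the constants in the statement, is taken from the literature. No result on censored data is used.

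Several ingredients have a history. The conditional independence of concomitants of order statistics goes back to Bhattacharya (1974), and Yang (1981) derived joint limit laws from it by conditioning. Exchanging a random threshold for a fixed one is a familiar device; Stupfler (2019) uses it to simplify proofs for Hill-type statistics. The centering $m_n$ below, and its convergence under the conditions of Einmahl *et al.* (2008), appear in Brahimi *et al.* (2015) for heavy tails. The algebraic identity (13) is the starting point of the original proof. Our contribution is to combine these ideas into an elementary proof of the whole theorem.

Section 2 contains the theorem, a corollary and their proofs. Section 3 gives two examples that clarify the assumptions.

## 2. Estimators and main results

We work in the setting of Einmahl *et al.* (2008). The dfs $F$ and $G$ are absolutely continuous, have right endpoints $\tau_F$ and $\tau_G$, and lie in max-domains of attraction with indices $\gamma_1$ and $\gamma_2$. One of the following holds:

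$$\begin{cases}\text{case 1:}& \gamma_1>0,\ \gamma_2>0;\\ \text{case 2:}& \gamma_1<0,\ \gamma_2<0,\ \tau_F=\tau_G;\\ \text{case 3:}& \gamma_1=\gamma_2=0,\ \tau_F=\tau_G=\infty.\end{cases}$$

Write $H$ for the df of $Z$, $\tau_H$ for its right endpoint and $\gamma$ for its index. Thus $\gamma=\gamma_1\gamma_2/(\gamma_1+\gamma_2)$ in cases 1 and 2, and $\gamma=0$ in case 3. With $f$ and $g$ the densities of $F$ and $G$, put

$$p(z)=\mathbb P(\delta=1\mid Z=z)=\frac{(1-G(z))f(z)}{(1-G(z))f(z)+(1-F(z))g(z)}.$$

Where the denominator vanishes, any Borel choice of values in $[0,1]$ will do. In cases 1 and 2, let $p=\gamma_2/(\gamma_1+\gamma_2)$. In case 3, $p(z)$ is assumed to have a positive limit at infinity, and $p$ denotes that limit. In every case,

$$0<p\le1\qquad\text{and}\qquad\gamma=p\gamma_1. \tag{1}$$

Let $Z_{1,n}\le\dots\le Z_{n,n}$ be the order statistics, and let $\delta_{[j,n]}$ be the indicator attached to $Z_{j,n}$. Throughout, $k=k_n\to\infty$ and $k/n\to0$. Whenever logarithms of the data are taken, $\tau_H>0$ is understood. Set

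$$M_k^{(r)}=\frac1k\sum_{j=1}^k\Big(\log\frac{Z_{n-j+1,n}}{Z_{n-k,n}}\Big)^r,\qquad UH_j=Z_{n-j,n}M_j^{(1)}.$$

The Hill, moment and *UH*-estimators of $\gamma$ are, respectively,

$$M_k^{(1)},\qquad M_k^{(1)}+1-\frac12\Big(1-\frac{(M_k^{(1)})^2}{M_k^{(2)}}\Big)^{-1},\qquad \frac1k\sum_{j=1}^k\log\frac{UH_j}{UH_{k+1}}.$$

The *ML*-estimator is the shape parameter of the generalized Pareto law fitted by maximum likelihood to the $k$ excesses over $Z_{n-k,n}$. Let $\widehat\gamma$ be any of these four, with the Hill estimator restricted to case 1 and the *ML*-estimator to $\gamma>-\frac12$. The corresponding estimator of $\gamma_1$ is

$$\widehat\gamma^{(c)}=\frac{\widehat\gamma}{\widehat p},\qquad \widehat p=\frac1k\sum_{j=1}^k\delta_{[n-j+1,n]},$$

with an arbitrary value if $\widehat p=0$.

We next recall the uncensored theory. Let $H^{\leftarrow}$ be the quantile function of $H$, and put $U_H(x)=H^{\leftarrow}(1-1/x)$ and $h_\gamma(u)=\int_1^u z^{\gamma-1}\,\mathrm dz$. The second-order condition is that, for some $\rho<0$, $\ell_+>0$, $A\neq0$ and $a_2(x)\sim x^\rho$,

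$$\lim_{x\to\infty}\frac1{a_2(x)}\Big\{\frac{U_H(ux)-U_H(x)}{\ell_+x^\gamma}-h_\gamma(u)\Big\}=Ah_{\gamma+\rho}(u),\qquad u>0. \tag{2}$$

The growth of $k$ is restricted by

$$\sqrt k\,b(n/k)\to\alpha_1\in\mathbb R. \tag{3}$$

Here $b=a_2$ for the *ML*-estimator, and for the other three

$$b(x)=\begin{cases}
\frac{A\rho[\rho+\gamma(1-\rho)]}{(\gamma+\rho)(1-\rho)}\,a_2(x), & \gamma>-\rho,\ \text{ or } 0<\gamma<-\rho \text{ and } D=0,\\[1mm]
-\frac{\gamma^3}{1+\gamma}\,x^{-\gamma}L(x), & \gamma=-\rho,\\[1mm]
-\frac{\gamma^3D}{1+\gamma}\,x^{-\gamma}, & 0<\gamma<-\rho \text{ and } D\ne0,\\[1mm]
(\log x)^{-2}, & \gamma=0,\\[1mm]
-\frac{\gamma\ell_+}{(1-2\gamma)\tau_H}\,x^\gamma, & \rho<\gamma<0,\\[1mm]
\frac{\gamma}{1-2\gamma}\big[A(1-\gamma)-\frac{\ell_+}{\tau_H}\big]x^\gamma, & \gamma=\rho,\\[1mm]
\frac{A\rho(1-\gamma)}{1-\gamma-\rho}\,a_2(x), & \gamma<\rho,
\end{cases}$$

where $L(x)=U_H(x)/\ell_+-x^\gamma/\gamma$ and $D=\lim_{x\to\infty}L(x)$. Under (2) and (3), the classical theorems for the i.i.d. sample $Z_1,\dots,Z_n$ give

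$$T_n:=\sqrt k(\widehat\gamma-\gamma)\xrightarrow{d}\mathcal N(\alpha_1b_0,\sigma^2), \tag{4}$$

with constants $b_0$ and $\sigma^2$ that depend only on $H$ and the estimator. See de Haan and Ferreira (2006), Chapter 3, Beirlant *et al.* (2005) and Drees *et al.* (2004). (For the exceptional parameter values at which $b\equiv0$, condition (3) is empty. There (4) must be read as an assumption, as it must in the original statement, whose constants it defines.) Conditions (2) and (3) enter the proof only through (4).

Finally, define

$$q(u)=p\big(H^{\leftarrow}(1-u)\big)-p,\qquad 0<u<1,$$

and

$$\omega_n(C)=\sup\big\{|q(u)-q(v)|:\ 0<u\le k/n,\ 0<v<1,\ |u-v|\le C\sqrt k/n\big\}.$$

The following is Theorem 1 of Einmahl *et al.* (2008). Our conditions (3), (5) and (6) are their (13), (14) and (15).

**Theorem 1.** *Assume (2), (3),*

$$\frac1{\sqrt k}\sum_{j=1}^kq(j/n)\to\alpha_2\in\mathbb R \tag{5}$$

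*and*

$$\sqrt k\,\omega_n(C)\to0\qquad\text{for all } C>0. \tag{6}$$

*Then each of the four estimators satisfies*

$$\sqrt k(\widehat\gamma^{(c)}-\gamma_1)\xrightarrow{d}\mathcal N\Big(\frac{\alpha_1b_0-\gamma_1\alpha_2}{p},\ \frac{\sigma^2+\gamma_1^2p(1-p)}{p^2}\Big). \tag{7}$$

The proof uses (6) only for $C=1$. It shows that the bias due to censoring is governed by

$$m_n:=\frac n{\sqrt k}\int_0^{k/n}q(u)\,\mathrm du=\sqrt k\,\big\{\mathbb P\big(\delta=1\mid Z>U_H(n/k)\big)-p\big\},$$

and it yields the following by-product. Brahimi *et al.* (2015) obtained the sufficiency part for the Hill estimator in case 1, assuming ultimately monotone densities.

**Corollary 1.** *Suppose that $p(z)\to p$ as $z\uparrow\tau_H$, and let $\widehat\gamma$ be any statistic of $Z_1,\dots,Z_n$ that satisfies (4). In cases 1 and 2, $\sqrt k(\widehat\gamma^{(c)}-\gamma_1)$ converges in distribution if and only if $m_n$ has a finite limit $\alpha_2$, and then (7) holds. In case 3, it converges to $\mathcal N(\alpha_1b_0/p,\sigma^2/p^2)$ with no condition on $m_n$.*

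**Proof of Theorem 1.** *Step 1: the assumptions.* We show that

$$m_n\to\alpha_2\qquad\text{and}\qquad q(0+)=0. \tag{8}$$

On $((j-1)/n,j/n]$, $j\le k$, the function $q$ is within $\omega_n(1)$ of $q(j/n)$. Hence $m_n$ differs from the left-hand side of (5) by at most $\sqrt k\,\omega_n(1)\to0$, which proves the first claim.

The average of $q$ over $(0,k/n]$ is $m_n/\sqrt k$. Any two points of this interval are joined by $\lceil\sqrt k\rceil$ equal steps of length at most $\sqrt k/n$. Therefore

$$\sup_{0<u\le k/n}|q(u)|\le\frac{|m_n|}{\sqrt k}+\lceil\sqrt k\rceil\,\omega_n(1)\to0,$$

which proves the second.

*Step 2: the conditional mean.* Since $H$ is continuous, the variables $V_i=1-H(Z_i)$ are i.i.d. uniform on $(0,1)$, and $Z_i=H^{\leftarrow}(1-V_i)$ almost surely. Let $V_{1,n}\le\dots\le V_{n,n}$ be their order statistics, and put

$$q_j=q(V_{j,n})=p(Z_{n-j+1,n})-p,\qquad e_n=\sup\{|q(u)|:0<u\le\max(k/n,V_{k,n})\}.$$

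Then $e_n\to0$ in probability, because $\mathbb EV_{k,n}=k/(n+1)\to0$ and $q(0+)=0$.

Let $N$ be the number of $V_i$ in $(0,k/n]$. It is binomial, with mean $k$ and variance at most $k$. Likewise,

$$\sum_{j=1}^Nq_j=\sum_{i=1}^nq(V_i)\mathbb 1_{\{V_i\le k/n\}}$$

is a sum of i.i.d. terms, with mean $\sqrt k\,m_n$ and variance at most $n\int_0^{k/n}q^2(u)\,\mathrm du=o(k)$. It differs from $\sum_{j=1}^kq_j$ by $|N-k|$ terms, each at most $e_n$ in absolute value. Chebyshev's inequality, applied to this sum and to $N$, gives

$$\Big|\frac1{\sqrt k}\sum_{j=1}^kq_j-m_n\Big|\le\Big|\frac1{\sqrt k}\sum_{j=1}^Nq_j-m_n\Big|+e_n\frac{|N-k|}{\sqrt k}\xrightarrow{\mathbb P}0. \tag{9}$$

*Step 3: the conditional law.* Let $\mathbf Z=(Z_1,\dots,Z_n)$ and $S_n=\sqrt k(\widehat p-p)$. The pairs $(Z_i,\delta_i)$ are independent, and their ranking is determined by $\mathbf Z$. So, given $\mathbf Z$, the $\delta_{[n-j+1,n]}$ are independent Bernoulli variables with means $p+q_j$.

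If $B$ is Bernoulli with mean $p+x$, then $|B-p|\le1$, $\mathbb E(B-p)=x$ and $\mathbb E(B-p)^2=p(1-p)+(1-2p)x$. For $|\theta|\le\frac12$, the number $w=\mathbb E\mathrm e^{\mathrm i\theta(B-p)}-1$ satisfies $|w|\le\frac12$, so $\log(1+w)=w+O(|w|^2)$. Taylor's formula then gives

$$\log\mathbb E\mathrm e^{\mathrm i\theta(B-p)}=\mathrm i\theta x-\tfrac12\theta^2p(1-p)+O(\theta^2|x|+|\theta|^3), \tag{10}$$

with an absolute constant in the remainder. Fix $t\in\mathbb R$, take $\theta=t/\sqrt k$ and $x=q_j$, and sum over $j\le k$. For large $n$,

$$\mathbb E\big[\mathrm e^{\mathrm it(S_n-m_n)}\mid\mathbf Z\big]=\exp\Big\{\mathrm it\Big(\frac1{\sqrt k}\sum_{j=1}^kq_j-m_n\Big)-\frac{t^2}2p(1-p)+O\Big(t^2e_n+\frac{|t|^3}{\sqrt k}\Big)\Big\}. \tag{11}$$

By (9), this tends to $\mathrm e^{-t^2p(1-p)/2}$ in probability. Being bounded by 1 in modulus, it also converges in $L^1$. Since $T_n$ is a function of $\mathbf Z$, it follows that, for all real $s$ and $t$,

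$$\mathbb E\,\mathrm e^{\mathrm isT_n+\mathrm it(S_n-m_n)}=\mathrm e^{-t^2p(1-p)/2}\,\mathbb E\,\mathrm e^{\mathrm isT_n}+o(1).$$

In view of (4), this means that

$$(T_n,\ S_n-m_n)\xrightarrow{d}\mathcal N(\alpha_1b_0,\sigma^2)\otimes\mathcal N\big(0,p(1-p)\big). \tag{12}$$

As $m_n/\sqrt k\to0$, we obtain in particular $\widehat p\to p>0$ in probability. On $\{\widehat p>0\}$, (1) gives

$$\sqrt k(\widehat\gamma^{(c)}-\gamma_1)=\frac{T_n-\gamma_1S_n}{\widehat p}. \tag{13}$$

Now (7) follows from (12), $m_n\to\alpha_2$ and Slutsky's lemma. $\square$

**Proof of Corollary 1.** The hypothesis gives $q(0+)=0$, and hence $m_n/\sqrt k\to0$. Together with (4), this is all that was used to obtain (12), (13) and the consistency of $\widehat p$. Thus $\sqrt k(\widehat\gamma^{(c)}-\gamma_1)$ converges in distribution if and only if $R_n-\gamma_1m_n$ does, where $R_n=T_n-\gamma_1(S_n-m_n)$ has a normal limit by (12).

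This happens exactly when $\gamma_1m_n$ has a finite limit. Indeed, tightness forces $\gamma_1m_n$ to be bounded, and two different limit points would give two different limit laws. In cases 1 and 2 we have $\gamma_1\ne0$, while in case 3 we have $\gamma_1m_n=0$. The limit laws are read off from (12) and (13). $\square$

## 3. Examples

Both examples come from one family, and neither is needed for the proofs above. Let $1-H(z)=1/(1+\sqrt z)$ for $z>0$. Then $U_H(x)=(x-1)^2$, and (2) holds with $\gamma=2$, $\rho=-1$, $\ell_+=2$, $A=-1$ and $a_2(x)=1/x$. With $k=\lfloor\sqrt n\rfloor$, condition (3) holds with $\alpha_1=0$ for all four estimators.

For $\beta\ge0$, put $q_\beta(u)=\frac14u^\beta\sin(1/u)$ and define

$$1-F(z)=\exp\Big\{-\int_{1-H(z)}^1\frac{\frac12+q_\beta(u)}u\,\mathrm du\Big\},\qquad 1-G(z)=\exp\Big\{-\int_{1-H(z)}^1\frac{\frac12-q_\beta(u)}u\,\mathrm du\Big\}.$$

Then $F$ and $G$ are absolutely continuous dfs, $(1-F)(1-G)=1-H$, and $p(z)=\frac12+q_\beta(1-H(z))$. The improper integral

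$$\int_0^1\frac{q_\beta(u)}u\,\mathrm du=\frac14\int_1^\infty\frac{\sin v}{v^{1+\beta}}\,\mathrm dv$$

converges, so both tails are asymptotic to positive multiples of $z^{-1/4}$. We are therefore in case 1, with $\gamma_1=\gamma_2=4$, $p=\frac12$ and $q=q_\beta$.

**Example 1.** $\beta=0$.

Here $p(z)$ oscillates between $\frac14$ and $\frac34$ as $z\to\infty$. So the convergence $p(z)\to p$, which Einmahl *et al.* (2008) state for cases 1 and 2, does not follow from the domain of attraction conditions alone. This confirms a doubt raised by Brahimi *et al.* (2015). Theorem 1 is unaffected, because Step 1 derives the convergence that is needed from (5) and (6).

**Example 2.** $\beta=\frac18$.

Now $p(z)\to\frac12$. The interval $(0,1/n]$ contains a zero of $q$ and a point at which $q\ge\frac14(n+2\pi)^{-1/8}$. Hence $\sqrt k\,\omega_n(1)\to\infty$, and (6) fails. On the other hand, integration by parts gives

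$$\int_0^tq(u)\,\mathrm du=\frac14\int_{1/t}^\infty v^{-17/8}\sin v\,\mathrm dv=O(t^{17/8}),$$

so $m_n=O(n^{-5/16})\to0$. Corollary 1 applies, and $\sqrt k(\widehat\gamma^{(c)}-4)\xrightarrow{d}\mathcal N(0,4\sigma^2+16)$ for each of the four estimators.
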